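\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sub-Lemma}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\ee{{\mathbf e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Derivatives of eta quotients]{Eta quotients whose derivatives are eta quotients: the Aygin--Toh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in all levels, the eta quotients whose derivative is a constant multiple of an eta quotient. After rescaling, the level of such a function divides $16$, $20$, $24$ or $36$. This proves the conjecture of Aygin and Toh that their list of $203$ identities is complete. We also show that, up to rescaling, there are exactly four such identities for the second derivative and none for any higher derivative.
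\end{abstract}
\maketitle

\section*{Introduction}

Several classical differential relations among modular forms say that the derivative of one infinite product is another. Let $\tau$ lie in the upper half plane $\HH$ and put
\[
q:=e^{2\pi i\tau},\qquad D:=q\frac{d}{dq},\qquad
\eta_d:=q^{d/24}\prod_{l\ge1}(1-q^{dl}).
\]
Jacobi's four squares theorem is then equivalent to
\[
D\left(\frac{\eta_4^8}{\eta_1^8}\right)=\frac{\eta_2^{20}}{\eta_1^{16}}.
\]
Identities of this kind underlie Halphen's system for the theta constants and the integral evaluations of Fine \cite{fine}. See \cite{cho} for a survey.

An \emph{eta quotient} is a finite product $f_r=\prod_d\eta_d^{r_d}$ with $r_d\in\ZZ$. Its \emph{weight} is $\frac12\sum_d r_d$ and its \emph{level} is the least common multiple of the $d$ with $r_d\neq0$. It is \emph{primitive} if these $d$ have greatest common divisor $1$. Every nonconstant eta quotient is a rescaling $f(t\tau)$ of a unique primitive one.

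Whether $D^mf$ is a constant multiple of an eta quotient is unchanged by rescaling. Indeed, an eta quotient which is a power series in $q^t$ involves only the $\eta_d$ with $t\mid d$, and this applies to $D^mf/f$. For $m=1$ the property is also unchanged by taking powers. We therefore count eta quotients for $m=1$ up to rescaling and nonzero rational powers.

Aygin and Toh \cite{at} determined by computer all nonconstant eta quotients of level at most $36$ whose derivative is a constant multiple of an eta quotient. There are $203$, distributed as follows (see also \cite[Table 1]{cho}).
\[
\begin{array}{c|cccccccccc}
\text{level}&4&6&8&9&12&16&18&20&24&36\\ \hline
\text{number}&3&10&4&1&100&4&12&12&32&25
\end{array}
\]

\begin{conj*}[\cite{at}]
There are no further examples in any level.
\end{conj*}

Choi, Kim and Lim \cite{ckl} had settled the squarefree levels, and Akbary and Aygin \cite{aa} later settled the prime power levels. Our main result treats all levels.

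\begin{thm*}
Let $f$ be a primitive eta quotient such that $Df$ is a constant multiple of an eta quotient. Then the level of $f$ divides $16$, $20$, $24$ or $36$. In particular, the Conjecture is true.
\end{thm*}

The table shows that none of the four numbers can be lowered. The proof of the bound on the level uses no computer calculation. The enumeration in \cite{at} is needed only to obtain the number $203$. By a theorem of Rouse and Webb \cite{rw}, the result can be stated geometrically.

\begin{thm*}
Up to rescaling and powers, exactly $203$ eta quotients of weight zero have no critical point in $\HH$.
\end{thm*}

The same method answers the question for derivatives of every order. Put
\[
A:=\frac{\eta_1^8}{\eta_2^4},\qquad
B:=\frac{\eta_2^{20}}{\eta_1^8\eta_4^8},\qquad
C:=\frac{\eta_4^8}{\eta_2^4}.
\]

\begin{thm*}
Let $f$ be a primitive eta quotient and let $m\ge2$. Then $D^mf$ is a constant multiple of an eta quotient if and only if $m=2$ and $f$ is one of the following four functions.
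\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
f&\eta_1^2/\eta_2^4&\eta_2^2/\eta_1^4&\eta_2^2/(\eta_1^2\eta_4^2)&\eta_1^4\eta_4^4/\eta_2^{10}\\ \hline
D^2f/f&A^2/16&4BC&B^2/16&-4AC
\end{array}
\]
\end{thm*}

Second derivatives in small level are discussed in \cite{aa}. The new assertion is that the list is complete. In Theorem~\ref{thm:eis} we also determine, in all levels, the eta quotients which are linear combinations of rescalings of a level one Eisenstein series of weight at least $4$.

The reduction of the problem to Eisenstein series is already used in \cite{at}. The idea of bounding their orders at the cusps and comparing with the valence formula is taken from \cite{aa}. The tensor product structure of the orders of eta quotients is standard, see for example \cite{bh}. When the level has several prime factors, the order at a single cusp can be large. We deal with this by proving an exact formula for the orders and estimating their average one prime at a time.

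\section{Orders of Eisenstein series at the cusps}

Throughout, $k\ge2$ is even, $\kappa:=k/2$ and $\ee(x):=e^{2\pi ix}$. We put
\[
L(q):=\sum_{l\ge1}\sigma_{k-1}(l)q^l,\qquad G_k(\tau):=-\frac{B_k}{2k}+L(q),
\]
where $B_k$ is the Bernoulli number.

\subsection{Expansions at the cusps}

The group $\Gamma_0(N)$ has index $\psi(N)=N\prod_{p\mid N}(1+1/p)$ in $SL_2(\ZZ)$. For $c\mid N$ it has $\nu(c):=\varphi(\gcd(c,N/c))$ cusps with denominator $c$, each of width $N/\gcd(N,c^2)$. For $c,d\mid N$ put
\[
n(d,c):=\frac{N\gcd(c,d)^2}{d\,\gcd(N,c^2)}.
\]
The order of $\eta_d$ at these cusps is $n(d,c)/24$ \cite{lig}. The functions $\psi,\nu,n$ are products of the corresponding functions for the prime powers $p^e\,\|\,N$. We use the same letters for the factors. At level $p^e$ with $e\ge1$ we have
\begin{gather}
n(p^i,p^j)=p^{\max(j,e-j)-|i-j|},\label{eq:n}\\
\frac{\nu(p^j)\,n(p^i,p^j)}{\psi(p^e)}=\frac{p-1}{p+1}\sum_{l\in I_j}p^{-|i-l|},\label{eq:geom}
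\end{gather}
where $I_0=\ZZ_{\le0}$, $I_e=\ZZ_{\ge e}$, and $I_j=\{j\}$ for $0<j<e$.

For a function $F$ on the divisors of $N$ and a set $Y$ of divisors, put
\[
\av{F}_Y:=\frac1{\psi(N)}\sum_{c\in Y}\nu(c)F(c).
\]
We omit $Y$ when it is the full set of divisors. By \eqref{eq:geom}, $\av{n(d,\cdot)}=1$.

Let $V_N$ be the space of rational vectors $r=(r_d)_{d\mid N}$. We use the words level and primitive for vectors as for eta quotients. A vector of level $N$ may also be regarded as an element of $V_{N'}$ for any multiple $N'$ of $N$. For $r\in V_N$ define
\[
|r|:=\sum_d r_d,\qquad R_r(c):=\sum_d r_d\,n(d,c)^\kappa,\qquad
Z(r):=\{c\mid N: R_r(c)=0\}.
\]
The matrix $(p^{-\kappa|i-j|})_{0\le i,j\le e}$ has determinant $(1-p^{-2\kappa})^e$. Hence $r\mapsto R_r$ is bijective, and \emph{$Z(r)$ is not the full set if $r\ne0$}. For $k=2$ we have $\av{R_r}=|r|$.

Fix $c\mid N$. For $d\mid N$ write $d/c=d_1/c_1$ in lowest terms and put $\zeta_d:=\ee(-\overline{d_1}/c_1)$. Here and below a bar denotes the inverse modulo the denominator. Define
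\[
\Phi_{r,c}(Q):=\sum_d r_d\,n(d,c)^\kappa\,L\bigl(\zeta_dQ^{n(d,c)}\bigr),\qquad
w_r(c):=\operatorname{ord}_Q\Phi_{r,c},
\]
with $w_0:=\infty$. The quantities to be estimated are
\[
W(r):=\av{w_r},\qquad M(r):=\av{w_r}_{Z(r)}.
\]

\begin{lem}\label{lem:cusp}
Let $0\ne r\in V_N$, and let $g$ be one of the following functions.
\begin{enumerate}
\item $g=G_r:=\sum_d r_d\,d^\kappa G_k(d\tau)$, where $|r|=0$ if $k=2$.
\item $g=D^mf_r/f_r$, where $m\ge1$ and $f_r$ has weight $1-m$. In this case $R_r$ and $w_r$ are formed with $k=2$.
\end{enumerate}
Then $g$ is a modular form on $\Gamma_0(N)$, of weight $k$ in {\rm(i)} and $2m$ in {\rm(ii)}. Its order at each cusp with denominator $c$ is $w_r(c)$ if $c\in Z(r)$, and $0$ otherwise. If $g$ has no zero in $\HH$, then $M(r)=k/12$ in {\rm(i)} and $M(r)=m/6$ in {\rm(ii)}.
\end{lem}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&*\\c&\delta\end{smallmatrix}\right)\in SL_2(\ZZ)$ with $c\mid N$. Let $h$ be the width of $a/c$, and put $z:=(\tau+\delta/c)/h$ and $Q:=\ee(z)$. Then $Q$ is a local parameter at the cusp. Choose $\gamma'=\left(\begin{smallmatrix}ad_1&*\\c_1&\delta'\end{smallmatrix}\right)\in SL_2(\ZZ)$. A direct calculation gives
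\[
d\cdot\gamma\tau=\gamma'\tau',\qquad \tau':=n(d,c)z-\frac{\delta'}{c_1},\qquad
c_1\tau'+\delta'=\frac{c\tau+\delta}{d_1}.
\]
Note that $\ee(\tau')=\zeta_d^{\bar a}Q^{n(d,c)}$, where $a\bar a\equiv1\pmod c$. Let $\Phi'$ be the conjugate of $\Phi_{r,c}$ under the automorphism which raises $c$-th roots of unity to the power $\bar a$. It has order $w_r(c)$.

In case (i) we obtain
\begin{equation}\label{eq:exp}
G_r|_k\gamma=h^{-\kappa}\left(-\frac{B_k}{2k}R_r(c)+\Phi'(Q)\right).
\end{equation}
For $k=2$, the extra term in the transformation law of $dG_2(d\tau)$ is independent of $d$, so these terms cancel when $|r|=0$.

In case (ii) we use Bol's identity $(D^mf)|_{1+m}\gamma=D^m(f|_{1-m}\gamma)$ \cite{bol}. Since $f_r$ transforms under $\Gamma_0(N)$ with a character, $g$ is invariant in weight $2m$. Moreover $g|_{2m}\gamma=D^mF/F$ with $F:=f_r|_{1-m}\gamma$. The transformation law of $\eta$ gives
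\[
Q\frac{d}{dQ}\log F=\frac{R_r(c)}{24}-\Phi'(Q).
\]
Thus $F$ is a constant multiple of $Q^{R_r(c)/24}(1+bQ^{w_r(c)}+\cdots)$ with $b\neq0$. As $D=h^{-1}Q\,d/dQ$, the order of $D^mF/F$ is as stated.

The last assertion is the valence formula.
\end{proof}

The restriction on the weight in (ii) is automatic in our problem.

\begin{lem}\label{lem:weight}
If $f$ is a nonconstant eta quotient and $D^mf$ is a constant multiple of an eta quotient, then $f$ has weight $1-m$.
\end{lem}

\begin{proof}
The $q$-expansion shows that no derivative of $f$ vanishes identically. Let $\omega,\omega'$ be the weights of the two eta quotients, and let $N$ be a common multiple of their levels. Fix $\tau$. For $\gamma\in\Gamma_0(N)$ with bottom row $(N,\delta)$ we have $f(\gamma\tau)=\epsilon(N\tau+\delta)^\omega f(\tau)$ with $\epsilon^{24}=1$. Differentiating $m$ times gives
\[
f^{(m)}(\gamma\tau)=\epsilon(N\tau+\delta)^{\omega+2m}P(X),\qquad X=\frac N{N\tau+\delta},
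\]
where $P(X)=f^{(m)}(\tau)+m(\omega+m-1)f^{(m-1)}(\tau)X+\cdots$ is a polynomial independent of $\gamma$. Hence
\[
P(X)^{24}=f^{(m)}(\tau)^{24}\,(N/X)^{24(\omega'-\omega-2m)}
\]
for infinitely many $X$. Since $P(0)\neq0$, the polynomial $P$ is constant. This holds for every $\tau$, so $\omega+m-1=0$.
\end{proof}

\subsection{A formula for the orders}

Let $r\in V_N$ and $p^e\,\|\,N$ with $e\ge1$. The \emph{slices} of $r$ at $p$ are the vectors $r^{(i)}:=(r_{p^iy})_y\in V_{N/p^e}$, $0\le i\le e$. For $0\le j\le e$ put
\[
Z_j:=\{x\mid N/p^e: p^jx\in Z(r)\},\qquad S_j:=\av{x\mapsto w_r(p^jx)}_{Z_j},
\]
where the average is taken at level $N/p^e$. The prime $p$ will always be specified. We have
\begin{gather}
\sum_{j=0}^e\nu(p^j)S_j=\psi(p^e)M(r),\label{eq:S}\\
R_r(p^jx)=\sum_{i=0}^e n(p^i,p^j)^\kappa R_{r^{(i)}}(x).\label{eq:R}
\end{gather}
From \eqref{eq:n} and \eqref{eq:R} we get
\begin{equation}\label{eq:end}
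(1-p^{-2\kappa})R_{r^{(0)}}(x)=p^{-\kappa e}R_r(x)-p^{-\kappa\max(2,e)}R_r(px).
\end{equation}
There is a similar formula at the other end, and therefore
\begin{equation}\label{eq:ZZ}
Z_0\cap Z_1\subset Z(r^{(0)}),\qquad Z_{e-1}\cap Z_e\subset Z(r^{(e)}).
\end{equation}

Now let $2^e\,\|\,N$ with $e\ge0$. For odd $y\mid N$, the \emph{fibre} of $r$ over $y$ is $r[y]:=(r_{2^iy})_i\in V_{2^e}$. We index vectors $v\in V_{2^e}$ by exponents, $v=(v_0,\dots,v_e)$, and write $w_v(j)$, $R_v(j)$ for the values at $2^j$. Put $\lambda:=2^\kappa+2^{1-\kappa}$. For $0<j<e$ let $\varepsilon_j\in V_{2^e}$ have the entries $1,-\lambda,1$ in the positions $j-1,j,j+1$, and zeros elsewhere.

\begin{thm}\label{thm:order}
\begin{enumerate}
\item Let $0\neq v\in V_{2^e}$, fix $j$, and put $t:=\max\{|i-j|:v_i\ne0\}$. Then
\[
w_v(j)=\min_{v_i\neq0}n(2^i,2^j),
\]
except when $t=1$, $0<j<e$ and $v_{j-1}=v_{j+1}$. In the exceptional case, $w_v(j)=2n(2^j,2^j)$ if $v$ is a multiple of $\varepsilon_j$, and $w_v(j)=n(2^j,2^j)$ otherwise.
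\item Let $0\ne r\in V_N$. Then $w_r(c)$ divides a power of $N$, and for the slices at an odd prime $p$ we have
\begin{equation}\label{eq:slice}
w_r(p^jx)=\min_i\ n(p^i,p^j)\,w_{r^{(i)}}(x).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(i) The case $t=0$ is clear. For $t\ge1$, the coefficient of the lowest possible power of $Q$ is a nonzero multiple of $v_{j+t}+\zeta v_{j-t}$. Here $\zeta$ is a primitive $2^t$-th root of unity, and entries outside the range are zero. As $v$ is rational, this vanishes only in the exceptional case. In that case we use the Hecke relation
\[
L(Q)+L(-Q)=(2+2^k)L(Q^2)-2^kL(Q^4).
\]
With $n:=n(2^j,2^j)$, it gives
\[
\Phi_{v,2^j}=n^\kappa\left((v_j+\lambda v_{j+1})L(Q^n)-2^\kappa v_{j+1}L(Q^{2n})\right),
\]
which proves (i).

(ii) We use induction on the number of odd primes dividing $N$, starting from (i). Write $N=p^eN'$, $c=p^jx$, $d=p^iy$ with $p\nmid N'$, and $y/x=y_1/x_1$ in lowest terms. Put $t_i:=\max(j-i,0)$. The Chinese remainder theorem gives
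\[
\zeta_d=\ee\left(-\frac{\overline{x_1y_1}}{p^{t_i}}\right)
\ee\left(-\frac{\overline{p^{|i-j|}y_1}}{x_1}\right).
\]
The integer $x_1y_1n(y,x)=N'x/\gcd(N',x^2)$ is prime to $p$ and independent of $y$. So the first factor is $\xi_i^{n(y,x)}$, for a primitive $p^{t_i}$-th root of unity $\xi_i$ independent of $y$. The second factor is the image of $\zeta_y$ under an automorphism $\rho_i$ of $K:=\QQ(\ee(1/x))$, also independent of $y$. With $n_i:=n(p^i,p^j)$ we obtain
\[
\Phi_{r,c}(Q)=\sum_i n_i^\kappa\,(\rho_i\Phi_{r^{(i)},x})(\xi_iQ^{n_i}).
\]
The $i$-th term has order $n_iw_{r^{(i)}}(x)$, and $w_{r^{(i)}}(x)$ is prime to $p$ when $r^{(i)}\ne0$. Hence the least order occurs either for one index, or for two indices $j\pm t$ with $t\ge1$ and a common value $w$ of $w_{r^{(i)}}(x)$. In the second case, the two leading coefficients lie in $K^\times$ and $\xi_{j-t}^wK^\times$. Since $p$ is odd and prime to $wx$, we have $\xi_{j-t}^w\notin K$. So they do not cancel.
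\end{proof}

Applying \eqref{eq:slice} to all odd primes, we find for odd $x$ that
\begin{equation}\label{eq:fibre}
w_r(2^jx)=\min_y\ n(y,x)\,w_{r[y]}(j).
\end{equation}
For the slices at $2$ it follows that
\begin{equation}\label{eq:slice2}
w_r(2^jx)\le n(2^i,2^j)\,w_{r^{(i)}}(x)\qquad\text{if }|i-j|\ge2.
\end{equation}
Our formulas for $\nu$, $R_r$ and $w_r$ are invariant under the substitution $(i,j)\mapsto(e-i,e-j)$ at any one prime. We call this symmetry \emph{reflection}.

\subsection{Estimates for the average order}

We call $r$ \emph{pure} if it has exactly one nonzero fibre, and this fibre is a multiple of a unit vector or of some $\varepsilon_j$. At an odd level, the pure vectors are the nonzero multiples of unit vectors. Put
\[
\theta(p^t):=\frac{p-1}{p+1}\sum_{l\in\ZZ}p^{-\max(|l|,|l-t|)}=
\begin{cases}
p^{-t/2}&(t\text{ even}),\\
2p^{-(t-1)/2}/(p+1)&(t\text{ odd}).
\end{cases}
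\]

\begin{lem}\label{lem:W}
Let $0\ne r\in V_N$.
\begin{enumerate}
\item $M(r)<W(r)\le1$.
\item Suppose that the slices $r^{(i)}$ and $r^{(i+t)}$ at $p$ are nonzero. If $p$ is odd or $t\ge3$, then $W(r)\le\theta(p^t)$. In particular, $W(r)\le1/2$ if $r$ has two nonzero fibres.
\item If $r$ is pure, then $W(r)=1$ and $R_r$ is a nonzero constant multiple of $w_r^\kappa$, so $Z(r)=\emptyset$. If $r$ is not pure, then $W(r)\le2/3$.
\item If $p\,\|\,N$ is odd and both slices at $p$ are pure, then $Z_0$ or $Z_1$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
First let $v\in V_{2^e}$ have its first and last nonzero entries in the positions $i$ and $i+t$. If the exceptional case of Theorem~\ref{thm:order} does not occur, then $W(v)=\theta(2^t)$ by \eqref{eq:geom}. It can occur only for $t=2$ and $j=i+1$. This $j$ contributes $1/6$ to $\theta(4)=1/2$. In the exceptional case the contribution is multiplied by $4$ if $v$ is a multiple of $\varepsilon_j$, and by $2$ otherwise. So $W(v)=1$ for pure $v$, and $W(v)\le2/3$ for all other $v\neq0$. Also $R_v=w_v^\kappa$ for a unit vector, and substitution gives $R_v=-w_v^\kappa$ for $v=\varepsilon_j$.

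Now (i) follows from \eqref{eq:fibre}, since $Z(r)$ is not the full set.

For (ii), choose for each $j$ an index in $\{i,i+t\}$ farthest from $j$, and use it in \eqref{eq:slice} or \eqref{eq:slice2}. Average over $x$ using (i), and then over $j$ using \eqref{eq:geom}. This gives the bound $\theta(p^t)$. Assertion (iii) follows from (ii), \eqref{eq:fibre} and the first paragraph.

In (iv), the $p$-adic valuation of $R_{r^{(1)}}(x)/R_{r^{(0)}}(x)$ is independent of $x$, by (iii) and Theorem~\ref{thm:order}. By \eqref{eq:R}, this quotient is $-p^\kappa$ on $Z_0$ and $-p^{-\kappa}$ on $Z_1$.
\end{proof}

At level $4$ we have $\psi=6$ and $\nu=1$, and we shall need the full list of possibilities.

\begin{lem}\label{lem:four}
Up to a simultaneous permutation of the three values of $w_v$ and $R_v$, every nonzero $v\in V_4$ is of one of the following types.
\[
\begin{array}{c|c|l}
\text{type}&w_v&R_v\\ \hline
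{\rm I}&(2,2,2)&(\rho,\rho,\rho)\\
{\rm II}&(4,1,1)&(4^\kappa\rho,\rho,\rho)\\
{\rm III}&(2,1,1)&(\rho',\rho,\rho)\text{ with }\rho'\neq\rho,\,4^\kappa\rho\\
{\rm IV}&(1,1,1)&\text{three distinct values}
\end{array}
\]
The pure vectors are those of types {\rm I} and {\rm II}.
\end{lem}

\begin{proof}
We have $R_v(0)-R_v(1)=(4^\kappa-1)v_0$ and $R_v(2)-R_v(1)=(4^\kappa-1)v_2$. By Theorem~\ref{thm:order}, $w_v(j)>1$ for $j=0,1,2$ if and only if $v_2=0$, $v_0=v_2$, $v_0=0$ respectively. This says that the other two values of $R_v$ are equal. Further, $w_v(j)=4$ if and only if $v$ is a multiple of $(1,0,0)$, $\varepsilon_1$, $(0,0,1)$ respectively. For these vectors $R_v$ is given by Lemma~\ref{lem:W}(iii).
\end{proof}

\section{Classification for higher derivatives}

\subsection{Derivatives of order at least two}

\begin{thm}\label{thm:higher}
Let $f$ be a primitive eta quotient and $m\ge2$. Then $D^mf$ is a constant multiple of an eta quotient if and only if $m=2$ and $f$ is one of
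\[
\eta_1^2/\eta_2^4,\qquad \eta_2^2/\eta_1^4,\qquad
\eta_2^2/(\eta_1^2\eta_4^2),\qquad \eta_1^4\eta_4^4/\eta_2^{10}.
\]
For these, $D^2f/f$ equals $A^2/16$, $4BC$, $B^2/16$, $-4AC$ respectively.
\end{thm}

\begin{proof}
The main step is the following lemma, which holds for every $k$.

\begin{lem}\label{lem:third}
Let $r$ be primitive of level $N$, and regard it as an element of $V_{\operatorname{lcm}(N,4)}$. Then $M(r)\ge1/3$ if and only if $N\mid4$ and $r$ is of type {\rm III} with $\rho\rho'=0$. In that case $M(r)=1/3$.
\end{lem}

\begin{proof}
Suppose that $M(r)\ge1/3$. By Lemma~\ref{lem:W}(i),(ii), we have $N\mid12$. Suppose that $3\mid N$, and let $a=r^{(0)}$, $b=r^{(1)}$ be the slices at $3$. They are nonzero elements of $V_4$. By \eqref{eq:S} and \eqref{eq:slice},
\[
\frac43\le S_0+S_1\le\av{w_b}_{Z_0}+\av{w_a}_{Z_1}.
\]
If both slices are pure, the right side is at most $1$ by Lemma~\ref{lem:W}(iv). If neither is pure, it is less than $4/3$, since $Z_0$ and $Z_1$ are not both full. If exactly one is pure, then $Z_0\cap Z_1=\emptyset$ by \eqref{eq:ZZ}, and the right side is at most
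\[
\av{\max(w_a,w_b)}=W(a)+W(b)-\av{\min(w_a,w_b)}\le1+\frac23-\frac12.
\]
Each case is contradictory, so $N\mid4$.

By Lemma~\ref{lem:four}, $M=0$ for types I and II, and $M\le1/6$ for type IV. For type III, $M=1/3$ if $\rho\rho'=0$, and $M=0$ otherwise.
\end{proof}

Suppose that $D^mf_r$ is a constant multiple of an eta quotient. Lemmas~\ref{lem:weight} and \ref{lem:cusp} give $|r|=2-2m$ and $M(r)=m/6$. So $m=2$ by Lemma~\ref{lem:third}. Up to scalars there are six vectors of type III with $\rho\rho'=0$. For $k=2$ they are
\[
(1,-2,0),\qquad(2,-1,0),\qquad(1,-1,1),\qquad(2,-5,2),
\]
and the rescalings of the first two. The condition $|r|=-2$ gives the four functions in the statement.

Conversely, for these functions Lemma~\ref{lem:cusp} shows that $D^2f/f$ has the orders $(2,0,0)$, $(0,1,1)$, $(0,2,0)$, $(1,0,1)$ at the cusps with denominators $1,2,4$. The forms $A,B,C\in M_2(\Gamma_0(4))$ have the orders $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and no zeros in $\HH$. Hence $D^2f/f$ is a constant multiple of $A^2$, $BC$, $B^2$, $AC$ respectively. The leading coefficients at $\infty$ give the constants.
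\end{proof}

\subsection{Eisenstein series of higher weight}

\begin{thm}\label{thm:eis}
Let $k\ge4$ and let $r$ be primitive. Then $G_r$ is a constant multiple of an eta quotient if and only if $k=4$ and $G_r$ is a multiple of $A^2$, $BC$, $B^2$ or $AC$. All four cases occur.
\end{thm}

\begin{proof}
If $G_r$ has no zero in $\HH$, then $M(r)=k/12\ge1/3$. By Lemma~\ref{lem:third}, $k=4$ and $r$ is a multiple of one of the four primitive vectors of type III with $\rho\rho'=0$. For these vectors, $G_r$ has the four triples of orders found above.
\end{proof}

\section{Classification for the first derivative}

In this section $k=2$.

\begin{thm}\label{thm:main}
Let $f_r$ be a primitive eta quotient of level $N$ such that $Df_r$ is a constant multiple of an eta quotient. Then $N$ divides $16$, $20$, $24$ or $36$.
\end{thm}

We keep these hypotheses until the end of the proof. By Lemmas~\ref{lem:weight} and \ref{lem:cusp},
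\begin{equation}\label{eq:sixth}
|r|=0,\qquad M(r)=\frac16.
\end{equation}
This remains true if $r$ is regarded as an element of $V_{N'}$ for a multiple $N'$ of $N$. As $r$ is primitive of level $N$, its first and last slices at each prime dividing $N$ are nonzero. Now
\[
\theta(32)=\theta(27)=\theta(11)=\frac16,\qquad\theta(49)=\frac17,\qquad\theta(125)=\frac1{15},
\]
and $\theta(p^t)$ decreases in $p$ and in $t$. So Lemma~\ref{lem:W}(i),(ii) give
\begin{equation}\label{eq:first}
N\mid 2^4\cdot3^2\cdot5^2\cdot7.
\end{equation}

\subsection{The odd part of the level}

\begin{lem}\label{lem:parity}
Regard $r$ as an element of $V_{N'}$, where $N\mid N'$, and let $p\,\|\,N'$ be odd. There are even integers $h_0,h_1$ such that
\[
h_0+h_1=4,\qquad 24S_0=ph_0+h_1,\qquad 24S_1=h_0+ph_1.
\]
\end{lem}

\begin{proof}
The form $G_r=-Df_r/f_r$ is a rational multiple of an eta quotient $f_s$, necessarily of weight $2$.

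We first check that $s_d=0$ unless $d\mid N'$. For any $c\ge1$, the expansion of $f_s$ at $1/c$ begins with a multiple of $\ee(o(c)\tau/24)$, where
\[
o(c)=\sum_d\frac{s_d\gcd(c,d)^2}{d}=\sum_{t\mid c}J_2(t)\sum_{d:\,t\mid d}\frac{s_d}d
\]
and $J_2$ is Jordan's totient. By Lemma~\ref{lem:cusp}, $o(c)$ depends only on $\gcd(c,N')$. M\"obius inversion shows that the inner sum vanishes for $t\nmid N'$. If there were a $t\nmid N'$ with $s_t\ne0$, the largest one would give a contradiction.

Let $h_i$ be the sum of the $s_d$ with $p^i\,\|\,d$. Then $h_0+h_1=4$. The order of $G_r$ at a cusp with denominator $c$ is $\frac1{24}\sum_d s_dn(d,c)$. Averaging over the part of $c$ prime to $p$ gives the formulas for $S_0$ and $S_1$.

Finally, take $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By \eqref{eq:exp}, $G_r|_2\gamma$ has rational coefficients. The leading coefficient of $f_s|_2\gamma$ is $-\prod_d d^{-s_d/2}$. So $\prod_d d^{s_d}$ is a rational square, and $h_1$ is even.
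\end{proof}

\begin{lem}\label{lem:odd}
The odd part of $N$ divides $45$.
\end{lem}

\begin{proof}
By \eqref{eq:first} we must exclude $7\,\|\,N$ and $25\,\|\,N$.

Let $7\,\|\,N$, and let $a,b$ be the two slices at $7$. By \eqref{eq:slice}, $S_0\le\av{w_b}_{Z_0}$ and $S_1\le\av{w_a}_{Z_1}$. In particular $0\le S_0,S_1\le1$, so Lemma~\ref{lem:parity} gives $h_0=h_1=2$ and $S_0=S_1=2/3$. By Lemma~\ref{lem:W}(iv), one slice is not pure, and by reflection we may assume that it is $b$. Then $S_0=2/3$ forces $Z_0$ to be full, so $7a+b=0$ by \eqref{eq:R}. Thus $a$ is not pure either, and $Z_1$ is also full. This contradicts $r\ne0$.

Let $25\,\|\,N$, and put $a=r^{(0)}$, $b=r^{(2)}$ at $5$. By \eqref{eq:S}, $S_0+4S_1+S_2=5$. By \eqref{eq:slice},
\[
S_j\le\av{w_b}_{Z_j}\quad(j=0,1),\qquad S_j\le\av{w_a}_{Z_j}\quad(j=1,2).
\]
If $a$ or $b$ is not pure, then $S_0+4S_1+S_2\le5\cdot\frac23+1<5$. If both are pure, then $S_0+S_1\le1$ and $S_1+S_2\le1$ by \eqref{eq:ZZ}, so $S_0+4S_1+S_2\le4$.
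\end{proof}

\subsection{Levels divisible by eight}

In this subsection slices are taken at $2$ unless stated otherwise, and $x,y$ denote odd divisors of $N$. The slices have odd level, so a nonzero slice which is not pure has $W\le1/2$. We put
\[
H(y,y'):=\frac{n(y',y')}{n(y,y')}=\frac{yy'}{\gcd(y,y')^2}.
\]
This is an odd integer, and it is at least $3$ if $y\neq y'$.

\begin{lem}\label{lem:16}
If $16\mid N$, then $N=16$.
\end{lem}

\begin{proof}
Put $a=r^{(0)}$ and $b=r^{(4)}$. By \eqref{eq:S}, $S_0+S_1+2S_2+S_3+S_4=4$. By \eqref{eq:slice2}, $w_r(2^jx)$ is at most $w_b(x)$ for $j\le2$, and at most $w_a(x)$ for $j\ge2$. With \eqref{eq:ZZ} this gives
\begin{gather*}
S_0+S_1\le W(b)+\av{w_b}_{Z(a)},\qquad S_3+S_4\le W(a)+\av{w_a}_{Z(b)},\\
S_2\le\av{\min(w_a,w_b)}_{Z_2}.
\end{gather*}
The sum is therefore at most $3$ if neither of $a,b$ is pure, and at most $7/2$ if exactly one is. So both are pure, and all three inequalities are equalities.

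From $S_2=1$ we see that $Z_2$ is full and $w_a=w_b$. Hence $a$ and $b$ are supported at the same $y_0$. From $S_0+S_1=1$ we see that $w_r(2^jy_0)=n(y_0,y_0)$ for some $j\in\{0,1\}$.

Let $y\neq y_0$ and $v=r[y]$, so that $v_0=v_4=0$. If $v_3\neq0$, then $w_v(j)\le2$, and \eqref{eq:fibre} gives $H(y,y_0)\le2$. This is impossible, so $v_3=0$. By reflection $v_1=0$. Since $Z_2$ is full, \eqref{eq:R} gives
\[
r^{(0)}+2r^{(1)}+4r^{(2)}+2r^{(3)}+r^{(4)}=0,
\]
so $v_2=0$ as well. Thus $r$ has only one nonzero fibre. As $r$ is primitive, $N=16$.
\end{proof}

\begin{lem}\label{lem:8}
If $8\,\|\,N$, then $N=8$ or $N=24$.
\end{lem}

\begin{proof}
We need some information on single fibres.

\begin{sublem}\label{sub:8}
For $0\ne v\in V_8$, let $w^+(v)$ and $w^-(v)$ be the maximum and the minimum of $w_v(2)$ and $w_v(3)$.
\begin{enumerate}
\item $w^+(v)\le8$, and $w^+(v)\le4$ unless $v$ is pure.
\item If $v_3\ne0$, then $w^-(v)\le2$.
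\item If $v_3=0$ and $v_1\neq0$, then $w^+(v)\le2$.
\end{enumerate}
\end{sublem}

\begin{proof}
We apply Theorem~\ref{thm:order}. If $v_0\ne0$, both values are $1$. Let $v_0=0$. If $v_1\ne0$, then $w_v(3)=2$. Otherwise $w_v(3)$ is $4$ or $8$, and it is $8$ only for multiples of $(0,0,0,1)$. If $v_1\neq v_3$, then $w_v(2)=2$. Otherwise $w_v(2)$ is $4$ or $8$, and it is $8$ only for multiples of $\varepsilon_2$.
\end{proof}

Put $a=r^{(0)}$ and $b=r^{(3)}$. By \eqref{eq:S}, $S_0+S_1+S_2+S_3=2$. Both $w_r(4x)$ and $w_r(8x)$ are at most $w_a(x)$, by \eqref{eq:slice2}. The smaller of them is at most $2w_b(x)$, by \eqref{eq:fibre} and Sub-Lemma~\ref{sub:8}(ii). Using \eqref{eq:ZZ} and reflection, we obtain
\begin{equation}\label{eq:8}
\begin{aligned}
S_2+S_3&\le W(a)+\av{\min(w_a,2w_b)}_{Z(b)},\\
S_0+S_1&\le W(b)+\av{\min(w_b,2w_a)}_{Z(a)}.
\end{aligned}
\end{equation}
If neither $a$ nor $b$ is pure, each right side is less than $1$. So by reflection we may assume that $a$ is pure, supported at $y_0$. Then \eqref{eq:8} gives
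\begin{equation}\label{eq:8b}
2\le1+2M(b)+W(b).
\end{equation}

If $b$ is pure, \eqref{eq:8b} is an equality. If $b$ is not pure, \eqref{eq:8b} and $M(b)<W(b)$ give $W(b)>1/3$. By Lemma~\ref{lem:W}(ii), the support of $b$ is then of the form $\{y_1,3y_1\}$. The divisors $x$ fall into two classes, according as $n(3y_1,x)/n(y_1,x)$ is $3$ or $1/3$. By \eqref{eq:geom} each class contributes $1/4$ to $W(b)$, and $Z(b)$ meets at most one of them. So $W(b)=1/2$ and $M(b)\le1/4$, and again \eqref{eq:8b} is an equality.

In both cases, all the termwise estimates leading to \eqref{eq:8} are equalities. Thus for every $x$ there are $j\in\{2,3\}$ and $j'\in\{0,1\}$ such that
\begin{equation}\label{eq:tight}
2^jx\in Z(r),\qquad w_r(2^jx)=w_a(x),\qquad w_r(2^{j'}x)=w_b(x).
\end{equation}
Taking $x=y_0$ and using \eqref{eq:fibre}, we get
\begin{equation}\label{eq:H}
H(y,y_0)\le w^+(r[y])\le8\qquad\text{whenever }r[y]\ne0.
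\end{equation}

Call $y$ \emph{inner} if $r[y]\neq0$ but $a_y=b_y=0$. If $y$ is inner, then \eqref{eq:H} and Sub-Lemma~\ref{sub:8}(iii) show that $r[y]$ is a multiple of $(0,0,1,0)$. This vector has $w=(2,2,4,4)$. So by \eqref{eq:H} and \eqref{eq:tight}, an inner $y$ satisfies
\begin{equation}\label{eq:inner}
H(y,y_0)=3,\qquad w_b(x)\le2n(y,x)\quad\text{for all }x.
\end{equation}

Suppose that $b$ has support $\{y_1,3y_1\}$. The odd integers $H(y_1,y_0)$ and $H(3y_1,y_0)$ are at most $8$ and differ by a factor $3$. Hence one of them is $1$, and the support of $b$ is $\{y_0,y_2\}$ with $H(y_2,y_0)=3$. An inner $y$ would have $H(y,y_2)=9$, and so $w_b(y_2)=3n(y,y_2)$. This contradicts \eqref{eq:inner}. Thus the nonzero fibres lie over $y_1$ and $3y_1$, and $N=24$.

Suppose that $b$ is pure, supported at $y_3$. An inner $y$ would have $H(y,y_3)\le2$, by \eqref{eq:inner} with $x=y_3$. So there is none, and $N=8H(y_3,y_0)$. By \eqref{eq:H} and Lemma~\ref{lem:odd}, it remains to exclude $N=40$. In that case $r[y_3]$ is pure, by \eqref{eq:H} and Sub-Lemma~\ref{sub:8}(i). By reflection $r[y_0]$ is pure too. These two fibres are the slices of $r$ at $5$. By \eqref{eq:tight}, $Z(r)$ contains both a divisor prime to $5$ and a multiple of $5$. This contradicts Lemma~\ref{lem:W}(iv).
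\end{proof}

\subsection{Levels divisible by fifteen}

\begin{lem}\label{lem:15}
The level $N$ is not divisible by $15$.
\end{lem}

\begin{proof}
Suppose that $15\mid N$. By the preceding lemmas $N\mid180$. We regard $r$ as an element of $V_{20\cdot3^e}$, where $3^e\,\|\,N$ and $e\in\{1,2\}$. Let $a,b\in V_{4\cdot3^e}$ be the slices at $5$. The symbols $Z_j$ and $S_j$ refer to this prime. We have
\[
Z_0=Z(5a+b),\qquad Z_1=Z(a+5b),
\]
\[
S_0=\av{\min(5w_a,w_b)}_{Z_0},\qquad S_1=\av{\min(w_a,5w_b)}_{Z_1}.
\]
By Lemma~\ref{lem:parity}, $S_i=(1+h_i)/6$ with $h_i$ even and $h_0+h_1=4$. After reflection at $5$, we may therefore assume that $(S_0,S_1)$ is $(\frac12,\frac12)$ or $(\frac56,\frac16)$. Below, $x$ and $y$ are divisors of $3^e$, and $j\in\{0,1,2\}$.

\medskip
\noindent\emph{Case 1: $S_0=S_1=1/2$.}
If $W(b)\le1/2$, then $Z_0$ is full, so $5a+b=0$. Then $W(a)\le1/2$ and $Z_1$ is also full, which is impossible. Hence $W(b)>1/2$, and likewise $W(a)>1/2$.

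So $a$ and $b$ each have a single nonzero fibre, say $a'=a[y_a]$ and $b'=b[y_b]$, and these are of type I, II or III. Since $r$ is primitive and $3\mid N$, we have $y_a\ne y_b$. By Lemma~\ref{lem:W}(iv) and reflection, we may assume that $b'$ is of type III. Then $\sum_jw_{b'}(j)=4$.

Let $J$ be the set of $j$ with $R_{a'}(j)=R_{b'}(j)=0$. Lemma~\ref{lem:four} gives
\begin{equation}\label{eq:J}
\sum_{j\in J}w_{a'}(j)\le2,\qquad\sum_{j\in J}w_{b'}(j)\le2.
\end{equation}
Since $S_1>2/6$, the set $Z_1$ contains some $2^{j_1}x$ with $j_1\notin J$. Now
\[
R_a(2^jx)=R_{a'}(j)\,n(y_a,x),\qquad R_b(2^jx)=R_{b'}(j)\,n(y_b,x),
\]
and $n(y_a,x)/n(y_b,x)$ is a nonconstant function of $x$ whose values are powers of $3$. Comparing $5$-adic valuations, we see that $Z_0$ contains no divisor of the form $2^{j_1}x$. Hence
\[
3=6S_0\le\sum_{j\ne j_1}w_{b'}(j)\le3.
\]
Equality forces $2^jx\in Z_0$ for all $x$ and both $j\neq j_1$. As $n(y_a,x)/n(y_b,x)$ is not constant, both of these $j$ lie in $J$. This contradicts \eqref{eq:J}.

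\medskip
\noindent\emph{Case 2: $S_0=5/6$ and $S_1=1/6$.}
Since $W(b)>2/3$, the slice $b$ is pure. Let $b[y_b]$ be its nonzero fibre. By reflection at $3$ we may assume that $y_b\neq1$. Then $v:=a[1]$ is nonzero, because $r$ is primitive. Put
\[
\alpha_j:=w_v(j),\qquad\beta_j:=w_{b[y_b]}(j),\qquad u:=5a+b.
\]
By \eqref{eq:fibre}, the term of $S_0$ belonging to $2^jx$ is at most
\[
\frac16\min\bigl(5\alpha_j\,\pi_1(x),\ \beta_j\,\pi_{y_b}(x)\bigr),\qquad
\pi_y(x):=\frac{\nu(x)\,n(y,x)}{\psi(3^e)}.
\]
For $e=1$ we have $\pi_1=\frac14(3,1)$ and $\pi_3=\frac14(1,3)$. For $e=2$ we have
\[
\pi_1=\tfrac1{12}(9,2,1),\qquad\pi_3=\tfrac1{12}(3,6,3),\qquad\pi_9=\tfrac1{12}(1,2,9).
\]
If $y_b=9$, the terms with $x\in\{1,3\}$ contribute at most $1/4$, and those with $x=9$ at most $5/12$. The total is less than $5/6$, so $y_b=3$.

\begin{sublem}\label{sub:15}
Let $J:=\{j:R_v(j)\neq0\}$. Then $\sum_{j\in J}\beta_j=2$, both $\beta_j$ and $R_v(j)$ are constant on $J$, and the complement of $Z_0$ is $Y:=\{2^j:j\in J\}$.
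\end{sublem}

\begin{proof}
Put $\gamma_j:=\min(5\alpha_j,3\beta_j)$. In the sum $24S_0=20$, the term of $2^j$ is at most $\beta_j$. The terms of the $2^jx$ with $x\ne1$ add up to at most $\gamma_j$. The term with $x=9$, if present, is at most $\gamma_j/3$.

The zeroth slice of $u$ at $3$ is $5v$. So for $j\in J$, \eqref{eq:ZZ} shows that $2^j$ and $3\cdot2^j$ are not both in $Z_0=Z(u)$. Therefore $20\le\sum_jc_j$, where
\[
c_j:=\begin{cases}
\beta_j+\gamma_j&(j\notin J),\\
\max(\gamma_j,\ \beta_j+\gamma_j/3)&(j\in J).
\end{cases}
\]

Suppose that $\beta=(2,2,2)$. Then $\gamma_j=5$ if $\alpha_j=1$, and $\gamma_j=6$ otherwise. Hence $\sum c_j=\sum\gamma_j+2\,\#Z(v)$. By Lemma~\ref{lem:four}, this is $18$ for $v$ of type I, $16$ for type II, and at most $17$ for type IV. For type III it is $16+2\,\#Z(v)\le20$. So $v$ is of type III, $J$ consists of the index with $\alpha_j=2$, and $\sum c_j=20$.

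Suppose that $\beta_{j_0}=4$ and the other two $\beta_j$ are $1$. For $j\ne j_0$ we have $\gamma_j=3$, so $c_j=3$ if $j\in J$ and $c_j=4$ if $j\notin J$.
\begin{itemize}
\item If $\alpha_{j_0}=1$, then $\sum c_j\le9+8$.
\item If $\alpha_{j_0}=4$, then $v$ is pure and $\sum c_j=12+6$.
\item If $\alpha_{j_0}=2$ and $j_0\in J$, then $\sum c_j\le10+8$.
\end{itemize}
So $\alpha_{j_0}=2$ and $j_0\notin J$. Then $v$ is of type III, $J$ consists of the other two indices, and $\sum c_j=14+6=20$.

In both cases the first two assertions hold, and all our estimates are equalities. For $j\notin J$ this means that every $2^jx$ lies in $Z_0$. For $j\in J$ we have $\gamma_j>\beta_j+\gamma_j/3$, so it means that $2^jx\in Z_0$ exactly when $x\neq1$.
\end{proof}

Since $b$ is pure and $\av{R_b}=|b|$, Lemma~\ref{lem:W}(iii) gives $R_b=|b|\,w_b$ with $|b|\neq0$. By Sub-Lemma~\ref{sub:15}, $R_b$ is constant on $Y$ and
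\[
\av{w_b}_Y=\frac26\cdot\frac14=\frac1{12}.
\]
The function $R_u$ vanishes outside $Y$. By \eqref{eq:end} at the prime $3$, $R_u(2^j)$ is therefore a fixed multiple of $R_v(j)$. So $R_u$ is constant on $Y$ as well.

The set $Z_1$ is not empty, and it is disjoint from $Z_0$ by \eqref{eq:ZZ}. So it meets $Y$. On $Z_1$ we have $R_a=-5R_b$, that is, $R_u=-24R_b$. This equation then holds on all of $Y$, and
\[
|u|=\av{R_u}=-24\,|b|\,\av{w_b}_Y=-2|b|.
\]
On the other hand, $|a|+|b|=|r|=0$ gives $|u|=5|a|+|b|=-4|b|$. This contradicts $|b|\ne0$.
\end{proof}

\subsection{The complete list}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $8\mid N$, then $N\in\{8,16,24\}$ by Lemmas~\ref{lem:16} and \ref{lem:8}. Otherwise $N\mid180$ by Lemma~\ref{lem:odd}, and Lemma~\ref{lem:15} shows that $N\mid20$ or $N\mid36$.
\end{proof}

\begin{thm}
For a nonconstant eta quotient $f$, the following are equivalent.
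\begin{enumerate}
\item $Df$ is a constant multiple of an eta quotient.
\item $f$ has weight zero and has no critical point in $\HH$.
\item Up to rescaling and powers, $f$ is one of the $203$ eta quotients of Aygin and Toh.
\end{enumerate}
\end{thm}

\begin{proof}
Aygin and Toh \cite{at} proved that (i) and (iii) are equivalent in levels at most $36$. By Theorem~\ref{thm:main}, they are equivalent in all levels. Lemma~\ref{lem:weight} shows that (i) implies (ii).

Assume (ii), and let $N$ be the level of $f$. Then $24\,Df/f$ lies in $M_2(\Gamma_0(N))$, has integer Fourier coefficients, and has no zero in $\HH$. Rouse and Webb \cite{rw} proved that every modular form on $\Gamma_0(N)$ with integer Fourier coefficients and no zero in $\HH$ is a constant multiple of an eta quotient. This gives (i).
\end{proof}

\begin{rem}
Let $f_r$ be any primitive eta quotient of weight zero and level $N$. By Lemma~\ref{lem:cusp}, it has $(\frac16-M(r))\psi(N)$ critical points in $\Gamma_0(N)\backslash\HH$, counted as in the valence formula. Apply Lemma~\ref{lem:W}(ii) to the largest prime power dividing $N$. It follows that this number is $(\frac16+o(1))\psi(N)$ as $N\to\infty$, uniformly in $r$.
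\end{rem}

\end{document}
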